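# One glass from repulsion, any number from attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glass states of identical particles with a short-ranged pair potential are studied in infinite dimension through the Franz-Parisi potential. We prove that every purely repulsive interaction has a single glass state, with no glass-glass transition and no higher-order singularity. Its critical cage lies in a universal window whose lower edge is attained by hard spheres. A hard core with a monotonic attractive tail can instead produce any number of coexisting glasses, and glass singularities of every order. Reentrance does not require attraction: contrary to earlier numerical conclusions, it occurs for every sufficiently wide square shoulder.

## Introduction

Hard spheres dressed with a short-ranged potential are the standard model of a colloid with tunable interactions. For a narrow attractive well, Mode-Coupling Theory (MCT) predicts a reentrant glass line, two distinct glasses, and singularities of type $\mathsf A_3$ and $\mathsf A_4$ [1,2]. The reentrance and the two glasses are observed in colloid-polymer mixtures [3]. In three dimensions, higher-order singularities are also found for the purely repulsive square shoulder [4,5]. Singularities of still higher order are known in schematic models [2].

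In infinite dimension the glass transition can be located exactly, by the standards of theoretical physics, from the Franz-Parisi potential [6–8]. Sellitto and Zamponi [9] evaluated this potential numerically for the square well and recovered the MCT scenario. They saw none of its features for the square shoulders they examined, and inferred that monodisperse particles need attraction to display them. Later work treated the yielding of the two glasses [10] and the multiple glasses of binary mixtures [11]. Maimbourg, Sellitto, Semerjian and Zamponi [12] optimized numerically over potentials with up to six steps, and found a number of glasses close to the number of length scales. They also reported that a shoulder only lowers the transition density. All this evidence concerns particular families of potentials.

In this paper we treat the whole class of short-ranged interactions analytically. Our main result is that repulsion alone never produces a second glass, whatever the number of its length scales. We also show that a single attractive well can produce arbitrarily many glasses and every singularity $\mathsf A_k$, and that wide shoulders are reentrant. We take the replica formula (1)–(2) below as given, and prove these statements from it.

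## The model

We consider identical particles in dimension $d\to\infty$ with pair potential $\bar v(y)$, where $1+y/d$ is the interparticle distance. The rescaled packing fraction is $\widehat\varphi=2^d\varphi/d$. Temperature and potential enter only through the Boltzmann factor $g(y)=e^{-\beta\bar v(y)}$. We assume that $g$ is bounded and that the second virial coefficient is finite, $\int e^y|1-g|\,dy<\infty$.

A potential is *purely repulsive* if $g$ is nondecreasing and not identically 1. Jumps and hard cores are allowed, but not required.

A potential is a *hard core with an attractive tail* if $g=0$ for $y<0$, while on $y>0$ the function $g$ is nonincreasing and equals 1 beyond a finite range.

We write $\gamma_t$ for the centered Gaussian density of variance $t$. We set $\gamma=\gamma_1$ and call $\Phi$ its distribution function.

## Franz-Parisi potential

The Franz-Parisi potential $\mathcal V(A)$ is the free energy of a configuration held at rescaled mean square distance $A$ from an equilibrium one. Our $A$ is $\widehat A$ in [9] and $\Delta/2$ in [12]. The replica computation [6,9,12] gives

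$$\mathcal V'(A)=-\frac1A\,[1-\widehat\varphi\,\mathcal F(A)],\tag{1}$$

$$\mathcal F(A)=-A\int dy\,e^y\,\partial_Aq\,\log q,\qquad q(A,y)=(\gamma_{2A}*g)(y+A).\tag{2}$$

Since $e^y\partial_Aq=(e^yq')'$, an integration by parts turns (2) into a weighted Fisher information,

$$\mathcal F=AJ,\qquad J=\int dy\,e^y\,\frac{q'^2}{q}.\tag{3}$$

When $q=q_1+q_2$ we have

$$\frac{q'^2}{q}=\frac{q_1'^2}{q_1}+\frac{q_2'^2}{q_2}-\frac{q_1q_2}{q}\Big(\frac{q_1'}{q_1}-\frac{q_2'}{q_2}\Big)^2.\tag{4}$$

In particular, $\mathcal F$ is a convex functional of $g$.

A *glass* is a local minimum of $\mathcal V$, that is, a point where $\mathcal F$ crosses $1/\widehat\varphi$ upwards. The dynamical transition is at $1/\widehat\varphi_d=\max_A\mathcal F$.

An $\mathsf A_k$ singularity is a solution of $\widehat\varphi\mathcal F=1$ at which the first nonzero derivative of $\mathcal F$ has order $k\ge2$. The ordinary transition is $\mathsf A_2$. We call a solution *accessible* if there is no solution with smaller $A$, so that it is the first one met by a growing mean square displacement.

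## Attractive potentials

**Result 1.** *For every $n$ there is a hard core with an attractive tail that has at least $n$ glasses at one state point. Its accessible solution jumps at least $n-1$ times on compression. For every $k\ge2$ there is a hard core with an attractive tail that has an accessible $\mathsf A_k$ singularity. For odd $k$, this singularity is a local minimum of $\mathcal V$.*

We obtain this from a limit in which the map from $g$ to $\mathcal F$ can be inverted. Oscillations of the related Gaussian estimation error are known for singular multiscale distributions [13]. Here we need a monotonic well, and control of all derivatives.

Fix $0<m<1$ and $c>0$. Let $h$ be a smooth nonincreasing function on $[0,\infty)$, equal to 1 beyond some $x_0$. For small $\epsilon$, set $L=\log(1/\epsilon)$ and $\ell=(12c\,\epsilon^3/m)^{1/2}$, and take

$$g=g_1+g_2,\qquad g_1=\frac m\ell\,e^{-y}\,\mathbf 1_{0<y<\ell},\qquad g_2=h(y/\epsilon)\,\mathbf 1_{y>0}.$$

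This is a hard core with an attractive tail. We parametrize the cage by $A=\epsilon^2r^2/(4L)$ and claim that, as $\epsilon\to0$,

$$G_\epsilon(r)\equiv\frac{\mathcal F-m/2}{\epsilon L}\ \longrightarrow\ G(r)=-\frac1{r^2}\Big(c+\int_0^rx^2h(x)\,dx\Big).\tag{5}$$

The convergence holds with all derivatives on compact subsets of $r>0$. To prove it, we evaluate the three terms of (4), with $q_i$ generated by $g_i$.

*The inner well.* The function $e^yq_1/m$ is the density of the sum of a uniform variable of width $\ell$ and an independent Gaussian of variance $2A$. Therefore

$$\mathcal F[g_1]=m\Big[A+\frac{1-\psi(\alpha)}2\Big],\qquad \alpha^2=\frac{\ell^2}{2A}=\frac{24c\,\epsilon L}{mr^2}.$$

Here $1-\psi(\alpha)$ is the Fisher information of $\alpha U+N$, with $U$ uniform on $[-\frac12,\frac12]$ and $N$ standard normal. Equivalently, $\psi$ is the mean conditional variance of $\alpha U$ given $\alpha U+N$.

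The function $\psi$ is smooth, even, and positive for $\alpha\ne0$. It equals $\alpha^2/12+O(\alpha^4)$ near zero and tends to 1 at infinity. This term thus contributes $-c/r^2$ to (5). Moreover, $\psi\ge c_1\min(\alpha^2,1)$ for some $c_1>0$.

*The outer well.* Put $y+A=\epsilon r\xi$, $t=1/(2L)$ and $\varrho=\ell/\epsilon=O(\sqrt\epsilon)$. Then

$$q_1=\frac m{\epsilon r}\int_0^1e^{-\ell v}\gamma_t(\xi-\varrho v/r)\,dv,\qquad q_2=\int_0^\infty\gamma_t(\xi-x)\,h(rx)\,dx.\tag{6}$$

We have $q_2\ge\Phi(\xi/\sqrt t)$. The function $\partial_\xi q_2$ and each of its $r$-derivatives are bounded by a constant times $\gamma_t(\xi)+r\int_0^{x_0/r}\gamma_t(\xi-x)dx$. Hence

$$\mathcal F[g_2]=\frac{\epsilon rt}2\int d\xi\,e^y\,\frac{(\partial_\xi q_2)^2}{q_2}=O(\epsilon\sqrt t),$$

and the same holds for its $r$-derivatives. This is negligible in (5). The estimate for $\mathcal F[g_2]$ itself is uniform on $0<r\le1$.

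*The cross term.* Let $X_1$ and $X_2$ be the averages of $\varrho v/r$ and of $x$ under the two positive integrands in (6). Then $\partial_\xi\log q_i=(X_i-\xi)/t$, and the last term of (4) contributes to $G_\epsilon$ the amount

$$-r\int d\xi\,e^y\,\omega\,q_2\,(X_2-X_1)^2,\qquad\omega=\frac{q_1}{q_1+q_2}.\tag{7}$$

At fixed $\xi$ we have $q_1=\exp[L(1-\xi^2)+o(L)]$ and $X_1\to0$. For $\xi>0$ we also have $q_2\to h(r\xi)$ and $X_2\to\xi$. The integrand therefore tends to $\xi^2h(r\xi)$ on $0<\xi<1$, and to zero for $\xi>1$.

To control the tails, use

$$q_2(1+X_2^2)\le h(0)\int_0^\infty(1+x^2)\,\gamma_t(\xi-x)\,dx.$$

This is $O(e^{-L\xi^2})$ for $\xi<0$ and $O(1+\xi^2)$ for $\xi>0$. For $\xi\ge3$ we have $\omega\le2q_1\le e^{-2\xi^2}$ once $\epsilon$ is small. Thus $\omega q_2(X_1^2+X_2^2)=O(e^{-\xi^2})$, uniformly in $\epsilon$. By dominated convergence, (7) tends to $-r^{-2}\int_0^rx^2h\,dx$.

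Since $\varrho L\to0$, each of $Y=q_1,q_2,X_1,X_2,\omega,e^y$ satisfies $|\partial_r^jY|\le C_j(1+|\xi|)^jY$ at fixed $\xi$. Every $r$-derivative of (7) is then bounded uniformly in $\epsilon$, and the Arzelà-Ascoli theorem completes the proof of (5).

Because (7) is negative, the first two estimates also control arbitrarily small cages:

$$\limsup_{\epsilon\to0}\ \sup_{0<r\le r_0}G_\epsilon(r)\le-\frac{12\,c\,c_1}{r_0^2}\qquad(r_0\le1).\tag{8}$$

*Inversion.* Let $\Psi$ be any smooth function with compact support in $(1,2)$. Fix a smooth $h_0$ on $[0,2]$ with $h_0'<0$ and $h_0\le2/x$, and with $h_0=2/x$ on $[1,2]$. Set

$$h=Ch_0-x^{-2}(x^2\Psi)',\qquad c=C\int_0^2(2x-x^2h_0)\,dx>0.$$

For large $C$, the function $h$ is decreasing on $[0,2]$ and $h(2)=C>1$. It can therefore be continued smoothly and monotonically down to 1. For $r\le2$, Eq. (5) becomes

$$G(r)=\Psi(r)-C-\frac C{r^2}\int_r^2(2x-x^2h_0)\,dx.$$

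So $G=\Psi-C$ on $[1,2]$: up to a rescaling, $\mathcal F$ approximates any prescribed shape. Also $G\le-C$ for $r\le1$. By (5) and (8), for small $\epsilon$ we have $G_\epsilon<-C+\frac12$ on all of $0<r\le1$.

Now take for $\Psi$ a sum of $n$ disjoint bumps, whose heights exceed 1 and increase with $r$. At $1/\widehat\varphi=m/2+(1-C)\epsilon L$, each bump gives an upward crossing, hence a glass. On compression, the accessible solution jumps from each bump to the preceding one.

For the singularities, take $\Psi=1-(\frac32-r)^k$ near $r=\frac32$, with $\Psi<1$ for all $r<\frac32$. Add to it

$$\chi(r)\sum_{j=1}^{k-1}\theta_j\,\frac{(r-\frac32)^j}{j!},$$

where $\chi$ is a smooth cutoff supported in $(1,2)$ and equal to 1 near $\frac32$. One value of $C$ serves for all $\theta$ in a small closed ball, and the estimates above are uniform on that ball.

The continuous map $\theta\mapsto(G_\epsilon^{(j)}(\frac32))_{j=1}^{k-1}$ then converges uniformly to the identity. By Brouwer's theorem it has a zero $\theta_\epsilon$, and $\theta_\epsilon\to0$. At this zero, $G_\epsilon^{(k)}$ is close to $(-1)^{k+1}k!$ in a fixed neighborhood of $\frac32$, so we have an exact $\mathsf A_k$ point.

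Taylor's theorem gives $G_\epsilon(r)<G_\epsilon(\frac32)$ just to the left of $\frac32$, and (5) and (8) give the same inequality for all smaller $r$. The point is thus accessible. For odd $k$, $\mathcal F$ increases through it, so it is a minimum of $\mathcal V$. This proves Result 1.

## Repulsive potentials

**Result 2.** *For every purely repulsive potential, $\mathcal F$ has exactly one stationary point $A_d$. It satisfies*

$$A_d^2\,\mathcal F''(A_d)\le-\frac{\mathcal F(A_d)}{80},\qquad A_{\rm HS}\le A_d<2,\tag{9}$$

*where $A_{\rm HS}$ is the hard-sphere value. There is exactly one glass for each $\widehat\varphi>\widehat\varphi_d$, and there is no singularity $\mathsf A_k$ with $k\ge3$.*

The published value is $A_{\rm HS}\simeq0.5767$ [7]. We prove Result 2 by showing that every stationary point is a strict maximum. Integrating by parts and completing squares is the classical way to bound derivatives of Fisher information [14]. The additional ingredient here is inequality (17), which uses the fact that $q'$ is itself a positive mixture of Gaussians.

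*Variables.* Put $s=\sqrt{A/2}$ and $z=(y+A)/(2s)$, and write $Q(z)=q(A,y)$. Repulsion means that $\mu(dx)=dg(2sx)$ is a positive measure. Then

$$Q(z)=g(-\infty)+\int\Phi(z-x)\,\mu(dx),\qquad p\equiv Q'=\gamma*\mu.$$

Define

$$u=p/Q>0,\qquad b=u'/u,\qquad W=1+(\log p)''.$$

Under the probability law proportional to $\gamma(z-x)\mu(dx)$, the variable $x-z$ has mean $p'/p=u+b$ and variance $W$. In the same way, $1+(\log Q)''=1+ub$ is the variance of $x$ under the law proportional to $\gamma(z-x)g(2sx)dx$. Hence

$$W\ge0,\qquad1+ub\ge0,\qquad u'=ub,\qquad b'=W-1-ub.\tag{10}$$

Brackets will denote averages over the probability density $\pi(z)\propto e^{2sz}p^2/Q$, which is the normalized integrand of $J$. It satisfies $\pi'/\pi=2s+u+2b$. We write $n_i=\langle u^i\rangle$ and $w=\langle W\rangle$.

All the averages below are finite. Indeed, the measure $e^{2sz}\gamma(z-x)\mu(dx)dz$ is finite by the virial condition, and $x-z$ is Gaussian under it. The derivatives of $\log p$ are, up to constants, conditional cumulants of $x-z$. They therefore have moments of all orders with respect to $e^{2sz}p\,dz$. Finally, $\pi\propto u\,e^{2sz}p$, and (10) gives $u\le1+|p'/p|$.

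It follows that every polynomial in $u$, $b$ and their derivatives is integrable against $\pi$, locally uniformly in $A$. This justifies the differentiations and integrations by parts below.

*Derivatives of $\mathcal F$.* Let $f=\log q$ and $\mathcal D=\partial_A-\partial_y^2-(1+2f_y)\partial_y$. Then

$$\frac d{dA}\int e^yq\,Y\,dy=\int e^yq\,\mathcal DY\,dy.$$

One checks that $\mathcal Df_y=0$, $\mathcal Df_{yy}=2f_{yy}^2$ and $\mathcal D(Y^2)=2Y\mathcal DY-2Y_y^2$. Therefore

$$\frac{dJ}{dA}=-2\int e^yq\,f_{yy}^2\,dy,\qquad\frac{d^2J}{dA^2}=4\int e^yq\,(f_{yyy}^2-2f_{yy}^3)\,dy.$$

In the rescaled variables these read

$$\frac{A\mathcal F'}{\mathcal F}=1-B,\qquad\frac{A^2\mathcal F''}{\mathcal F}=K-2B,\tag{11}$$

with

$$B=\langle b^2\rangle,\qquad K=\big\langle(W-1-ub+b^2)^2-2ub^3\big\rangle.$$

The integral of $(u^ib^j\pi)'$ vanishes. This gives $\langle I_{ij}\rangle=0$ for

$$I_{ij}=(i+2)u^ib^{j+1}+(1-j)u^{i+1}b^j+2s\,u^ib^j+j(W-1)u^ib^{j-1}.\tag{12}$$

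The cases $I_{00}$, $I_{10}$ and $I_{01}$ yield

$$\langle b\rangle=-s-\frac{n_1}2,\qquad3\langle ub\rangle=-n_2-2sn_1,\qquad2B=1-w+2s^2+sn_1.\tag{13}$$

The first relation gives $B>s^2$. The second, together with $ub\ge-1$, gives $n_1^2+2sn_1\le3$. Inserting this bound on $n_1$ in the third, we obtain

$$s^2<B\le\tfrac12\big(1+s^2+s\sqrt{3+s^2}\big).\tag{14}$$

Thus $\mathcal F$ increases for $s^2<\frac15$, decreases for $s^2\ge1$, and tends to zero as $A\to0$ and as $A\to\infty$. Stationary points exist, and all of them have $\frac15\le s^2<1$.

*Curvature at a stationary point.* Add $-\frac12I_{03}+I_{12}+\frac s2(I_{02}-I_{11})$ to the integrand of $K$. The cubic and quartic terms in $u,b$ cancel, leaving

$$K=\Big\langle(W-1)^2+(W-1)\Big(\frac{b^2}2+sb-\frac{su}2\Big)+s^2(b^2-ub)\Big\rangle.$$

Suppose now that $B=1$, and put $\zeta=b+s$ and $\eta=1-s^2$. By (13),

$$w=1-2\eta+sn_1,\qquad\langle\zeta^2\rangle=\eta-sn_1.\tag{15}$$

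Equations (11), (13) and (15) then give $A^2\mathcal F''/\mathcal F=R-\frac12$, where

$$R=-s^2\langle ub\rangle+\Big\langle W\Big(W-1+\frac{\zeta^2-s^2-su}2\Big)\Big\rangle.\tag{16}$$

We must show that $R\le\frac12-\frac1{80}$. The difficulty is the term $W^2$, because $W$ can be arbitrarily large between two steps of the potential.

*Bound on $\langle W^2\rangle$.* Writing the variance as an average over two copies,

$$Wp^2=\frac12\iint(x-x')^2\,\gamma(z-x)\gamma(z-x')\,\mu(dx)\mu(dx').$$

If $\mu$ is a single atom, then $W\equiv0$ and (17) below is trivial. Otherwise $e^{z^2}Wp^2$ is the Laplace transform of a nonzero positive measure, and so is log-convex. The function $\rho=W\pi$ then satisfies $(\log\rho)''\ge-2-ub$, that is,

$$\rho'^2/\rho\le\rho''+(2+ub)\rho.$$

Integrating gives $\int\rho'^2/\rho\le\langle W(2+ub)\rangle$. On the other hand,

$$\int\rho\,\zeta'=-\int\rho'\zeta\le\frac34\int\rho\,\zeta^2+\frac13\int\frac{\rho'^2}\rho.$$

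Since $\zeta'=W-1-ub$, we conclude that

$$\langle W(W-1)\rangle\le\Big\langle W\Big(\frac34\zeta^2+\frac43ub+\frac23\Big)\Big\rangle.\tag{17}$$

*Reduction to a cubic polynomial.* Let $M_{ij}=\langle u^i\zeta^j\rangle$ and $\Omega_{ij}=\langle Wu^i\zeta^j\rangle$. Inserting (17) in (16),

$$R\le s^3n_1-s^2M_{11}+\frac54\Omega_{02}+\frac43\Omega_{11}-\frac{11s}6\Omega_{10}+\Big(\frac16+\frac\eta2\Big)w.\tag{18}$$

The vanishing of $\int(u^i\zeta^j\pi)'$ gives

$$j\,\Omega_{i,j-1}=jM_{i,j-1}+isM_{ij}-jsM_{i+1,j-1}+(j-1)M_{i+1,j}-(i+2)M_{i,j+1}.$$

The cases $(i,j)=(0,3)$ and $(1,2)$ are

$$\begin{aligned}\Omega_{02}&=M_{02}-sM_{12}+\tfrac23M_{13}-\tfrac23M_{04},\\ \Omega_{11}&=M_{11}+\tfrac s2M_{12}-sM_{21}+\tfrac12M_{22}-\tfrac32M_{13}.\end{aligned}\tag{19}$$

The cases $(1,0)$, $(2,0)$, $(1,1)$ and $(2,1)$ give

$$\begin{aligned}3M_{11}&=sn_1-n_2,&9M_{12}&=(3+s^2)n_1-4sn_2-3\Omega_{10},\\4M_{21}&=2sn_2-n_3,\quad&8M_{22}&=2(1+s^2)n_2-3sn_3-2\Omega_{20}.\end{aligned}\tag{20}$$

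Substitute (19) in (18), and add the nonnegative quantity

$$\frac56\Big\langle\Big(\zeta^2+\frac7{10}u\zeta-\frac\eta2\Big)^2\Big\rangle.$$

The moments $M_{04}$ and $M_{13}$ cancel, and we find

$$\begin{aligned}R\le{}&s^3n_1+\Big(\frac13+\frac{5\eta}{12}\Big)M_{11}+\Big(\frac54-\frac{5\eta}6\Big)M_{02}-\frac{7s}{12}M_{12}-\frac{4s}3M_{21}\\&+\frac{43}{40}M_{22}+\frac{5\eta^2}{24}+\Big(\frac16+\frac\eta2\Big)w-\frac{11s}6\Omega_{10}.\end{aligned}$$

By (15) and (20), the right-hand side equals

$$\langle P(u)\rangle-\frac{59}{36}s\,\Omega_{10}-\frac{43}{160}\Omega_{20},$$

where

$$P(u)=\frac16+\frac{17}{12}\eta-\frac{13}8\eta^2+\frac{58\eta-25}{108}\,su+\frac{81+s^2}{4320}\,u^2-\frac{67}{960}\,su^3.\tag{21}$$

Since $\Omega_{10},\Omega_{20}\ge0$, it remains to bound $P$ for $u\ge0$.

Put $\tau=su$. Completing the square in $\eta$, the first four terms of (21) are at most

$$\frac16-\frac{25}{108}\tau+\frac2{13}\Big(\frac{17}{12}+\frac{29}{54}\tau\Big)^2=\frac{445}{936}+\frac{11}{4212}\tau+\frac{841}{18954}\tau^2.$$

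Using $\tau\le1+\tau^2/4$ and $s\le1$, we get

$$P\le0.4782+0.0451\,\tau^2+s^{-2}\big(0.019\,\tau^2-0.0697\,\tau^3\big).$$

This bound is affine in $s^{-2}\in[1,5]$, so it suffices to check the two endpoints. For $\tau\ge0$ and $a_2,a_3>0$, one has $a_2\tau^2-a_3\tau^3\le4a_2^3/(27a_3^2)$. The part that depends on $\tau$ is therefore below $0.0081$ at $s^{-2}=1$, and below $0.0034$ at $s^{-2}=5$. Hence

$$R\le0.4863<\frac12-\frac1{80}.$$

This is the first inequality in (9). Two strict maxima would enclose a minimum, so the stationary point is unique. As $\mathcal F$ vanishes at both ends, it crosses each level below its maximum exactly once upwards.

*Hard spheres have the tightest critical cage.* It remains to show that $A_d\ge A_{\rm HS}$. For hard spheres $W=0$, $u=u_0(z)=\gamma(z)/\Phi(z)$ and $b=b_0(z)=-z-u_0(z)<0$. Let $\bar n$ be their value of $n_1$ at the same $s$. By (13), it is enough to prove $n_1\le\bar n$, for then $B\le B_{\rm HS}<1$ whenever $A<A_{\rm HS}$.

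The function $1/u_0(z)=\int_0^\infty e^{zv-v^2/2}dv$ is increasing and convex. Also, $Q/p$ is at least the conditional mean of $1/u_0(z-x)$. Jensen's inequality thus gives $u\le u_0(-u-b)$. If we define $Z$ by $u_0(Z)=u$, this says

$$b\ge b_0(Z).\tag{22}$$

Put $\nu(z)=e^{2sz}\Phi(z)$, and define a function of $u=u_0(Z)$ by

$$\Lambda(u)=\frac1{\nu(Z)}\int_{-\infty}^Z(u_0-\bar n)\,u_0^2\,\nu\,dz.$$

The integrand changes sign once, from positive to negative, and its total integral is zero. So $\Lambda\ge0$. The Gaussian tails of $u_0^2\nu$ show that $\Lambda/u^2$ is bounded. Differentiating the definition,

$$u\,b_0(Z)\,\Lambda'(u)+(2s+u)\Lambda(u)=(u-\bar n)u^2.\tag{23}$$

We claim that $\Lambda'\ge0$. By (23), this is equivalent to $\Lambda(u)\ge\kappa(u)\equiv(u-\bar n)u^2/(2s+u)$, which is clear for $u\le\bar n$. For $u>\bar n$, write $\nu(Z)\Lambda=\int_{-\infty}^Z\kappa(u_0)\,d\nu$. The claim then follows because $u_0\ge u$ on the range of integration and $\kappa$ increases on $(\bar n,\infty)$.

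For a general repulsive potential, (22) and (23) now give

$$\big[e^{2sz}Q\,\Lambda(u)\big]'\ge e^{2sz}Q\,u^2\,(u-\bar n).$$

The expression in square brackets is integrable, so it tends to zero along sequences going to $\pm\infty$. Integrating yields $n_1\le\bar n$, which completes the proof of Result 2.

## Square-shoulder potential

**Result 3.** *Hard spheres with a shoulder of height $U_0$ on $0<y<\widehat\sigma$ have a reentrant glass line for every $\widehat\sigma\ge10/3$. At densities slightly above the hard-sphere transition, the glass melts on cooling and then forms again.*

Let $\delta=1-e^{-\beta U_0}$, and let $q_0$ be the function $q$ of hard spheres. Then

$$q(y)=(1-\delta)q_0(y)+\delta\,q_0(y-\widehat\sigma).$$

Since $q_0'$ is Gaussian,

$$q_0'(y)\,q_0'(y-\widehat\sigma)=e^{-\widehat\sigma^2/(8A)}\,q_0'(y-\widehat\sigma/2)^2.$$

In (3), bound the denominator below by $(1-\delta)q_0(y)$ and expand the numerator. In the mixed term, use also $q_0(y)\ge q_0(y-\widehat\sigma/2)$. This gives

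$$\mathcal F(A)\le\mathcal F_{\rm HS}(A)\Big[1-\delta\Big(1-2e^{\widehat\sigma/2-\widehat\sigma^2/(8A)}\Big)\Big]+O(\delta^2).\tag{24}$$

At fixed $\widehat\sigma$ the remainder is uniform on $[A_{\rm HS},2]$, and by Result 2 this interval contains the maximum of $\mathcal F$.

For $\widehat\sigma\ge10/3$ and $A\le0.58$, the exponent in (24) is below $-0.72<-\log2$. The term linear in $\delta$ is then strictly negative. On $[0.58,2]$, $\mathcal F_{\rm HS}$ stays strictly below its maximum, because $A_{\rm HS}<0.58$ [7]. Therefore $\widehat\varphi_d>\widehat\varphi_d^{\rm HS}$ for all small $\delta>0$, that is, at all sufficiently high temperatures.

The function $1/\widehat\varphi_d$ is convex in $\delta$ by (4), and lower semicontinuous by Fatou's lemma. It is hence continuous on $[0,1]$. At the endpoints, $\widehat\varphi_d$ equals $\widehat\varphi_d^{\rm HS}$ and $e^{-\widehat\sigma}\widehat\varphi_d^{\rm HS}$. At a density slightly above $\widehat\varphi_d^{\rm HS}$, the liquid thus occupies one interval of temperatures, with glass on both sides. This proves Result 3.

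Physically, a weak shoulder reduces the number of hard-core contacts at first order in $\delta$. If it is wide, its outer edge contributes to caging mainly at second order. The shoulders plotted in [9] have $\widehat\sigma\le0.8$ and lie outside the range of Result 3. The monotonic behavior reported there and in [12] does not extend to wide, weak shoulders.

## Conclusion

The main result of this paper is that, for identical particles in infinite dimension, attraction is necessary for multiple glasses and for higher-order singularities. What was inferred in [9] from the square shoulder holds for every repulsive potential with the standard $1/d$ scaling. With a monotonic attractive tail, neither the number of glasses nor the order of the singularities is bounded, although our construction places them in a narrow range of densities. Reentrance is a separate phenomenon, which repulsion alone can produce.

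These statements concern the Franz-Parisi potential (1)–(2) of equilibrium, particle-conserving liquids. They do not cover glasses followed out of equilibrium, or the recent replica theory that allows particle hopping [15]. They imply that a theory of the multiple glasses found for repulsive shoulders in $d=3$ [4,5] needs ingredients absent from (1)–(2), such as the many-body correlations proposed in [9].
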